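\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\benu}{\begin{enumerate}\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}}
\newcommand{\eenu}{\end{enumerate}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\void}{\varnothing}
\newcommand{\rK}{\widetilde{K}}
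\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Prim}{Prim}

\begin{document}
\title[Classifiable $C^*$-algebras and topological graphs]
{Classifiable \boldmath{$C^*$}-algebras associated with topological graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which classifiable $C^*$-algebras arise from topological graphs.
We prove that all non-unital ones do, and that a unital one does unless the class of its unit has a particular divisibility property at a single prime.
In particular, $M_2(A)$ is the $C^*$-algebra of a topological graph for every classifiable $C^*$-algebra $A$.
We also show that, for every prime, there is a unital classifiable $C^*$-algebra with this divisibility property which arises from no topological graph.
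\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

A $C^*$-correspondence $E$ over a $C^*$-algebra $D$ gives rise to a $C^*$-algebra $\cO_E$, which plays the role of a crossed product of $D$ by $E$.
Extending the work of Pimsner \cite{Pi2}, Katsura defined this algebra, characterized it by its gauge action, and determined its gauge-invariant ideals \cite{Ka3,Ka4}.
If $D$ is unrestricted, every $C^*$-algebra is of this form, for one can take $E=0$.
The theory is most informative when $D$ is commutative and $E$ comes from a topological graph \cite{Ka1}.
Then $\cO_E$ is described by a single partially defined local homeomorphism, from which one reads off the gauge-invariant ideals and the $K$-theory.

How large is this class of $C^*$-algebras?
Its separable members are nuclear and satisfy the UCT.
The natural test is therefore the class of \emph{classifiable} $C^*$-algebras, by which we mean the non-zero simple, separable, nuclear, $\cZ$-stable $C^*$-algebras satisfying the UCT, unital or not.
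Katsura showed that all purely infinite classifiable $C^*$-algebras arise from topological graphs \cite{Ka5}.
In the stably finite case only special families have been realized.
They include the AF-algebras and many AH-algebras \cite{Ka2}, and the orbit-breaking algebras of Deeley, Putnam and Strung \cite{DPS1,DPS2}.
The latter comprise the Jiang--Su algebra, unital projectionless algebras with finitely many extremal traces, and algebras of real rank zero whose $K_0$-group is the direct sum of a dimension group and a group of infinitesimals.
Models twisted by vector bundles are studied in \cite{Ke}.

More is known if arbitrary \'etale groupoids are allowed.
Li proved that every classifiable $C^*$-algebra has a twisted groupoid model \cite{Li}.
Ivanov and Raad recently removed the twist in the stably finite case \cite{IR}; see also \cite{ES} and \cite[Problem XLIII]{STW}.
These theorems do not say whether the groupoid can be generated by one map.
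We show that it can, apart from one arithmetic exception, and that the exception really occurs.

Let us call a classifiable $C^*$-algebra $A$ \emph{exceptional} if it is unital and finite and there is a prime $p$ such that
\benu
\item $p$ is the only integer larger than $1$ which divides $[1_A]$ in the quotient of $K_0(A)$ by its torsion subgroup, and
\item $p$ does not divide $[1_A]$ in $K_0(A)$.
\eenu
Our main theorem says that \emph{every classifiable $C^*$-algebra which is not exceptional is isomorphic to the $C^*$-algebra of a second countable topological graph} (Theorem \ref{Main}).
There is no restriction on the $K$-groups, the traces or the pairing, and stably projectionless algebras are included.
The theorem applies to all non-unital classifiable algebras, to all those with torsion-free $K_0$-group, and to $M_n(A)$ for every classifiable $A$ and every $n\geq2$ (Corollary \ref{Cor}).
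In the other direction, we prove that \emph{a finite unital classifiable $C^*$-algebra with $K_0(A)=\Z\oplus\Z/p$ and $[1_A]=(p,1)$ arises from no topological graph} (Theorem \ref{Obstruction}).
Thus the class of topological graph algebras is not closed under passing to full unital corners.
We do not decide, for each exceptional algebra, whether it arises from a topological graph.

The models are inductive limits of subhomogeneous algebras, as in the constructions of Elliott, Jiang and Su, Razak and Li \cite{El,JS,Ra,Li}.
Two new difficulties appear.
First, every irreducible representation of a building block now acts on the vertices of a rooted tree, and the connecting maps must respect the edges.
It is no longer enough that multiplicities agree.
We deal with this by a finite set of local moves which transport $K$-theoretic charges along a tree.
The moves create unwanted classes in $K_1$.
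These classes die in the limit because the charges are recorded in higher and higher truncations of the group ring of a free group.
Second, torsion in $K_0$ is usually produced by line bundles, whereas a family of trees only produces bundles associated with finite coverings.
We obtain the coverings that we need from stable homotopy theory.

The contents are as follows.
Sections \ref{SecSys} and \ref{SecElem} treat singly generated systems, their inverse limits and the building blocks.
In Section \ref{SecCov} we construct the coverings, and in Section \ref{SecMoves} we introduce the moves.
Section \ref{SecStage} defines the stages of the construction, and Section \ref{SecStep} passes from one stage to the next.
The main theorem is proved in Section \ref{SecMain} and the obstruction in Section \ref{SecObs}.

\medskip

We write $X^+=X\cup\{\infty\}$ for the one-point compactification of $X$.
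Trees are finite and rooted, with edges directed towards the root, and $|T|$ is the number of vertices of $T$.
A subtree is a connected set of vertices.
To \emph{attach} $T'$ at a vertex $v$ of $T$ is to add an edge from the root of $T'$ to $v$.
The trace $\Tr$ of a matrix is not normalized.

\section{Singly generated systems}\label{SecSys}

\begin{definition}
A \emph{system} $(X,\sigma)$ consists of a second countable locally compact Hausdorff space $X$ and a local homeomorphism $\sigma$ from an open subset $U$ of $X$ into $X$.
Let $E_\sigma$ be the $C^*$-correspondence over $C_0(X)$ obtained by completing $C_c(U)$, where
$$(f\xi g)(y)=f(y)\xi(y)g(\sigma(y)),\qquad
\langle\xi,\eta\rangle(x)=\sum_{\sigma(y)=x}\overline{\xi(y)}\eta(y).$$
We set $\cO(X,\sigma)=\cO_{E_\sigma}$.
\end{definition}

This is the $C^*$-algebra of the topological graph with vertex space $X$, edge space $U$, domain map $\sigma$ and range map the inclusion.
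Conversely, every separable topological graph algebra is of this form, with $X$ the boundary path space \cite{KL}.
The ideal on which covariance is required is $C_0(U)$.
By the gauge-invariant uniqueness theorem \cite[Theorem 3.6]{Ka4}, any injective representation of $E_\sigma$ which is covariant on $C_0(U)$ and admits a gauge action generates a copy of $\cO(X,\sigma)$.

Two points $x,y$ lie in the same \emph{orbit} if $\sigma^k(x)=\sigma^l(y)$ for some $k,l\geq0$.
In the rest of this section all orbits of the given systems are trees, with edges $x\to\sigma(x)$.

\begin{definition}
A \emph{marking} of a tree $T$ by $(X,\sigma)$ is a map $T\to X^+$ for which $T$ is partitioned into subtrees, each of which is either mapped isomorphically onto an orbit or is a single vertex mapped to $\infty$.
A \emph{morphism} from $(X',\sigma')$ to $(X,\sigma)$ is a continuous surjection $X'^+\to X^+$ which fixes $\infty$ and restricts to a marking on each orbit.
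\end{definition}

The next lemma is a special case of the results on projective limits in \cite{Ka2}.

\begin{lemma}\label{Limit}
A morphism from $(X',\sigma')$ to $(X,\sigma)$ induces an embedding $\cO(X,\sigma)\to\cO(X',\sigma')$.
For a sequence of morphisms $(X_{n+1},\sigma_{n+1})\to(X_n,\sigma_n)$, there is a system $(X,\sigma)$ without periodic points such that $\cO(X,\sigma)\cong\varinjlim\cO(X_n,\sigma_n)$.
\end{lemma}

\begin{proof}
Let $\pi$ be a morphism.
If $\pi(x')\in U$, then $x'\in U'$ and $\pi(\sigma'(x'))=\sigma(\pi(x'))$.
Moreover each $y\in\sigma^{-1}(\pi(x'))$ has exactly one lift in $\sigma'^{-1}(x')$.
Hence composition with $\pi$ is an injective morphism of $C^*$-correspondences, which sends $C_0(U)$ into $C_0(U')$ and respects covariance.
The uniqueness theorem gives the embedding.

Let $X^+=\varprojlim X_n^+$, and let $U$ be the set of $x=(x_n)$ with $x_n\in U_n$ for some $n$.
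Define $\sigma(x)$ by $\sigma(x)_n=\sigma_n(x_n)$ for all large $n$.
If $\sigma_n$ is injective on an open set $O\subset U_n$, then $\sigma$ maps the preimage of $O$ homeomorphically onto the preimage of $\sigma_n(O)$.
So $(X,\sigma)$ is a system.
A periodic point would give a periodic point of some $\sigma_n$.
Finally $C_0(X)$, $C_0(U)$ and $E_\sigma$ are the closures of the unions of the corresponding objects for the $X_n$.
The uniqueness theorem therefore identifies $\cO(X,\sigma)$ with the inductive limit.
\end{proof}

\section{Elementary systems}\label{SecElem}

Let $\cV$ be a finite set of trees.
A \emph{decomposition} of a tree is a partition into subtrees, each of which is either identified with a member of $\cV$ or is a single vertex labelled $\infty$.

\begin{definition}
An \emph{elementary system} is given by $\cV$ and the following data.
\benu
\item A finite set of \emph{cells}. A cell $c$ is a tree $T_c$ with two decompositions, called its first and second \emph{end}.
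\item A locally trivial bundle of trees over a finite connected pointed complex $(W,w_0)$, with a decomposition of the fibre over $w_0$.
\eenu
The space $X^+$ is obtained from the point $\infty$, the vertices of the members of $\cV$, the spaces $[0,1]\times T_c$ and the total space of the bundle.
We glue $\{0\}\times T_c$, $\{1\}\times T_c$ and the fibre over $w_0$ to the former points according to the given decompositions.
The orbits are the members of $\cV$, the trees $\{t\}\times T_c$ for $0<t<1$, and the fibres over $W\setminus\{w_0\}$.
The map $\sigma$ follows the edges, and is undefined at the roots.
\end{definition}

A non-root vertex of a member of $\cV$ occurs in a decomposition together with its successor.
It follows that $U$ is open and that $\sigma$ is a local homeomorphism.

Consider the $C^*$-algebra $B$ of all families consisting of a matrix on each member of $\cV$, a continuous matrix function on each $[0,1]\times T_c$, and a continuous field of matrices on the fibres over $W$, subject to the following condition.
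At the ends and at $w_0$, the matrices are the block diagonal ones prescribed by the decompositions, with zero at the vertices labelled $\infty$.
This algebra is generated by $C_0(X)$ and the weighted shifts along the edges.
These form a covariant representation of $E_\sigma$, and the distance to the root defines a gauge action.
Hence $B=\cO(X,\sigma)$.
Its irreducible representations are indexed by the orbits.
Under the embedding induced by a morphism, an orbit restricts to the direct sum of the orbits in its marking.

Let $B^\circ$ be the quotient of $B$ obtained by omitting the bundle.
Define $\partial\colon\Z^{\{\mathrm{cells}\}}\to\Z^{\cV}$ by letting $\partial c$ be the first end minus the second end, where $\infty$ counts as zero.
Let $\cH_0$ and $\cH_1$ be the cokernel and the kernel of $\partial$.

\begin{lemma}\label{KElem}
If $\cH_0$ is free, then restriction to $B^\circ$ and to $W$ gives isomorphisms
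$$K_0(B)\cong\Hom(\cH_0,\Z)\oplus\rK^0(W),\qquad K_1(B)\cong\Hom(\cH_1,\Z)\oplus K^1(W).$$
The first component of a class in $K_0(B)$ records its ranks at the members of $\cV$.
The second is its class over $W$ minus the rank.
\end{lemma}

\begin{proof}
The algebra $B^\circ$ is an extension of a finite-dimensional algebra by the suspension of another, and the boundary map is the transpose of $\partial$ up to sign.
This computes $K_*(B^\circ)$.
The algebra $B$ is the pull-back of $B^\circ$ and the algebra of matrix fields over $W$ along evaluation at $w_0$.
Apply the Mayer--Vietoris sequence.
\end{proof}

We will use the naturality of this computation in the following situation.
Suppose that a homomorphism $B^\circ\to B'^\circ$ is given by markings, that the members of $\cV'$ are marked by decompositions, and that each cell is marked by a concatenation of paths, each running through one cell of $B$ and fixing everything else.
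Counting pieces and signed runs then gives a chain map.
The map on $K$-theory is dual to the maps $\cH_i'\to\cH_i$ which it induces.

\section{Coverings with prescribed $K$-theory}\label{SecCov}

For a finite covering $Z\to W$, let $\tr_Z\colon K^*(Z)\to K^*(W)$ be the transfer, which sums over the fibres, and put $[Z]=\tr_Z(1)$.
For a finitely generated abelian group $G$, let $M^d(G)$ be a wedge of spheres and Moore spaces, with cells in dimensions $d-1$ and $d$, whose only non-zero reduced cohomology group is $H^d=G$.
Every homomorphism $G\to G'$ is induced by a stable map $M^d(G')\to M^d(G)$.
We use three theorems from stable homotopy theory, in which $Q=\Omega^\infty\Sigma^\infty$.

\smallskip
(a) For every prime power $q$ there are an even $r>0$ and a stable map $M^{r}(\Z/q)\to M^0(\Z/q)$ inducing an isomorphism in $K$-theory \cite{Ad,HS}.
Consequently each finite abelian group $G$ has an even number $r(G)\geq4$ with the following properties.
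If $0\leq d\leq d'$ are multiples of $r(G)$, there is a stable map $M^{d'}(G)\to M^d(G)$ inducing an isomorphism in $K$-theory.
Every element of $\rK^0(M^{d'}(G))$ is the pull-back of $1$ under a stable map to $S^0$.
(For the last claim, take $d=0$ and collapse onto the top cells.)

(b) Let $\lambda$ be the stable map from $B\Sigma_p$ to $S^0$ given by the transfer of the universal $p$-fold covering minus $p$.
For a finite connected complex $Y$, every $p$-primary stable map $Y\to S^0$ factors through $\lambda$ \cite{KP}.

(c) For a connected pointed complex $P$, the space $D_k=E\Sigma_k\times_{\Sigma_k}P^k$ classifies $k$-fold coverings $Z$ with a map $\xi\colon Z\to P$.
Sending $(Z,\xi)$ to the transfer followed by $\xi$, minus $k$ times the base point, identifies the plus construction of $\varinjlim D_k$ with the base component of $Q(P_+)$ \cite{BP,Se}.
\smallskip

The idea of the next proof, to lift a map through a plus construction, is classical; compare \cite{HV}.

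\begin{lemma}\label{Plus}
Let $Y$ be a simply connected finite complex, let $P$ be a connected complex with finite skeleta and finite fundamental group, and let $f$ be a stable map from $Y$ to $P$.
Then there are a finite connected complex $W$ with finite fundamental group, a homology isomorphism $g\colon W\to Y$, a finite covering $Z\to W$ and a map $\xi\colon Z\to P$ such that
$$[Z]=\deg Z,\qquad \tr_Z\xi^*(x)=g^*f^*(x)\quad\text{for } x\in\rK^*(P).$$
The map $\xi$ sends the fibre over the base point to the base point.
\end{lemma}

\begin{proof}
Regard $f$ as a map $Y\to Q(P)\subset Q(P_+)$.
By (c) it factors through $D_k^+$ for some $k\geq5$.
Here the plus construction is taken with respect to the commutator subgroup of the finite group $\pi_1(P)\wr\Sigma_k$, which is perfect.
Let $Y'\to Y$ be the homotopy pull-back of the acyclic map $D_k\to D_k^+$.
It is a homology isomorphism.
The fundamental group of its homotopy fibre is the universal central extension of a finite perfect group, so $\pi_1(Y')$ is finite.
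The homotopy groups of $Y$, $D_k$ and $D_k^+$ are finitely generated, and hence so are those of $Y'$.
We may therefore assume that $Y'$ has finite skeleta \cite{Wa}.

Choose $d\geq\max(2,\dim Y)$.
The top homology group of the $(d+1)$-skeleton of $Y'$ is free, and it is generated by the attaching maps of the $(d+2)$-cells.
So it has a basis represented by spheres which are null-homotopic in $Y'$.
Attaching cells along this basis gives a finite complex $W$ and a homology isomorphism $W\to Y'$ which is also an isomorphism on $\pi_1$.
The map $W\to D_k$ classifies $(Z,\xi)$, and (c) gives the two formulas.
The last condition is achieved by a homotopy of $\xi$.
\end{proof}

\begin{definition}
Let $N$ be a finite and $G$ a finitely generated abelian group.
A finite connected complex $W$ with finite fundamental group is \emph{standard} for $(N,G)$ if it is equipped with a homology isomorphism to $M^d(N)\vee M^5(G)$ for a positive multiple $d$ of $r(N)$.
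We then identify $\rK^0(W)=N$ and $K^1(W)=G$.
\end{definition}

\begin{proposition}\label{Coverings}
Let $W$ be standard for $(N,G)$.
Let $N'\supset N$ be finite and $G'\supset G$ finitely generated, and let $a_1,\dots,a_j\in N'$, where $a_i$ is $p_i$-primary.
Then there are a standard complex $W'$ for $(N',G')$, a finite covering $Z\to W'$, a map $\xi\colon Z\to W$ and $p_i$-fold coverings $Z_i\to Z$ such that
\benu
\item $[Z]=\deg Z$, and $\xi$ sends the fibre over the base point to the base point,
\item $\tr_Z\xi^*$ induces the inclusions $N\to N'$ and $G\to G'$,
\item $\tr_Z([Z_i]-p_i)=a_i$ for all $i$.
\eenu
\end{proposition}

\begin{proof}
Choose a common multiple $d'\geq d$ of $r(N)$ and $r(N')$, and set $Y=M^{d'}(N')\vee M^5(G')$.
The complex $W$ is stably equivalent to $M^d(N)\vee M^5(G)$.
By (a) there is a stable map $Y\to W$ inducing the two inclusions.
By (a) and (b) there are stable maps $Y\to B\Sigma_{p_i}$ which pull back the reduced class of the universal $p_i$-fold covering to $a_i$.
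Add these maps to obtain a stable map from $Y$ to $P=W\times\prod_iB\Sigma_{p_i}$, and apply Lemma \ref{Plus}.
\end{proof}

\section{Configurations and moves}\label{SecMoves}

The construction has three variants, called (N), (C) and (D).
They will correspond to the non-unital case and to two unital cases.
In case (C) we fix an integer $m\geq1$, and a \emph{block} is the tree consisting of a root and $m-1$ vertices attached to it.

Let $S$ be a tree with root $o$, which in case (C) is partitioned into blocks.
Let $L^0$ be a finitely generated free abelian group with a fixed basis, and let $n\geq1$.
Let $F$ be the free group on the vertices of $S$, and $I$ the augmentation ideal of $\Z[F]$.
We set
$$\Lambda=(\Z[F]/I^n)\otimes L^0 .$$
This is a left $\Z[F]$-module.
As an abelian group it has a finite basis $\cB$, consisting of the elements $(v_1-1)\cdots(v_j-1)\otimes e$ with $0\leq j<n$, where the $v_i$ are vertices and $e$ is a basis vector of $L^0$.
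We write $\lambda\mapsto\bar\lambda$ for the augmentation $\Lambda\to L^0$.

\begin{definition}
An \emph{alphabet} is a finite set of \emph{letters} $\ell$, each with a \emph{charge} $q(\ell)\in\Lambda$.
It contains a \emph{blank} $\kappa$ with $q(\kappa)=0$, and \emph{tokens} $t_b$ for $b\in\pm\cB$ with $q(t_b)=o^{-1}b$.
In cases (N) and (C) there is a further symbol $\void$, the \emph{void}, which has a charge but is not a letter.

Let $\cV$ contain one copy of $S$ for each letter.
In case (C) it also contains a tree $\kappa^+$, which is a block with a copy of $S$ attached at its root.
\end{definition}

A \emph{frame} is a tree built from copies of $S$, called \emph{positions}, by attaching each new copy at a vertex of an earlier one.
The first position is the \emph{top}.
The \emph{children} of a position $y$ are the positions attached at the root of $y$.
Each position has a word $g(y)\in F$.
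The top has the word $1$, and a position attached at the vertex $v$ of $y$ has the word $g(y)v$.

\begin{definition}
A \emph{configuration} $\gamma$ on a frame assigns to each position a letter or the void.
In case (C) we require that, for each block of a void position, a \emph{designated} blank position is attached at the root of that block.
The \emph{charge} of $\gamma$ is
$$Q(\gamma)=\sum_y g(y)\,q(\gamma(y)).$$
\end{definition}

A configuration defines a decomposition of its frame.
A position carrying a letter is identified with the corresponding member of $\cV$.
In case (N) the vertices of a void position are labelled $\infty$.
In case (C) each block of a void position, together with its designated position, is identified with $\kappa^+$.

The \emph{register} of a position $y$ is the collection of tokens on the children of $y$.
If these are $t_{b_1},\dots,t_{b_j}$, the register has the \emph{value} $b_1+\dots+b_j$.
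It contributes $g(y)$ times its value to the charge.

\begin{definition}\label{DefCells}
A \emph{full set of cells} contains exactly one cell of each of the following kinds.
Each is a frame with two configurations.
\benu
\item $c(\ell)$, where $\ell$ is the void or a letter other than the blank and the tokens.
At the first end the top carries $\ell$.
At the second end the register of the top has the value $q(\ell)$.
\item $a(b)$ for $b\in\cB$.
At the first end two children of the top carry $t_b$ and $t_{-b}$.
The second end is blank.
\item $s(v,b)$ for a vertex $v$ of $S$ and $b\in\cB$.
At the first end a position attached at the vertex $v$ of the top has a child carrying $t_b$.
At the second end the register of the top has the value $vb$.
\eenu
All positions not mentioned are blank.
The frames may contain any number of such positions, attached anywhere.
\end{definition}

The two ends of each cell have the same charge.
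We now fix a full set of cells.
A \emph{move} replaces one end of a cell by the other on a subframe of a configuration.
In case (C), a void position and its designated positions must lie either all inside or all outside this subframe.
A move defines a path of markings, in which the subframe runs through the cell and the rest stays fixed.

A configuration is \emph{normal} if each token lies on a child of a position which carries no token.

\begin{lemma}\label{Flex}
Let $\gamma_0$ and $\gamma_1$ be normal configurations on the same frame with $Q(\gamma_0)=Q(\gamma_1)$.
After finitely many blank positions have been attached, $\gamma_0$ can be changed into $\gamma_1$ by finitely many moves.
\end{lemma}

\begin{proof}
Whenever a move needs blank positions, we attach new ones.
The relation in the statement is then an equivalence relation, and moves preserve the charge.

Let $y$ be a blank position.
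Using $a(b)$, we can create or cancel a pair $t_b,t_{-b}$ in its register.
We can therefore transfer a token to any blank child of $y$: create a pair, with the equal token on that child, and cancel the opposite token against the original one.
Consequently the register of $y$ can be replaced by any other register of the same value.

Now start from a normal configuration.
Using the cells $c(\ell)$, first remove all voids, and then all letters other than blanks and tokens.
All tokens then lie in registers of blank positions.
Transfer them to new children, so that the original frame becomes blank.

Let $y'$ be a position of the original frame, attached at the vertex $v$ of $y$.
For $b\in\cB$, the cell $s(v,b)$ removes $t_b$ from the register of $y'$ and adds $vb$ to the register of $y$.
To remove $t_{-b}$, create in the register of $y$ the tokens of the second end of $s(v,b)$ together with their opposites, run $s(v,b)$ backwards, and cancel a pair in the register of $y'$.
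Working towards the top, we reach a configuration which is blank except for the register of the top.
The value of this register is the charge.
The lemma follows.
\end{proof}

Let $P_1$ be the free $\Z[F]$-module on the cells.
Let $P_0$ be the free $\Z[F]$-module on symbols $e_\ell$, where $\ell$ is the void or a non-blank letter, and put $e_\kappa=0$.
For a configuration set $\langle\gamma\rangle=\sum_yg(y)e_{\gamma(y)}$.
Define $P_1\to P_0$ by sending a cell with ends $\gamma_0,\gamma_1$ to $\langle\gamma_0\rangle-\langle\gamma_1\rangle$.

\begin{lemma}\label{Resolution}
The sequence $0\to P_1\to P_0\to\Lambda\to0$, where $e_\ell\mapsto q(\ell)$, is exact.
For an elementary system with the given trees and cells, we have $\cH_1=H_1(F;\Lambda)$.
\end{lemma}

\begin{proof}
The cell $c(\ell)$ eliminates the generator $e_\ell$, and $a(b)$ eliminates $e_{t_{-b}}$.
What remains of $P_0$ is $\Z[F]\otimes\Lambda$, where $1\otimes b$ corresponds to $o\,e_{t_b}$.
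The cell $s(v,b)$ is mapped to $v\otimes b-1\otimes vb$.
This is the standard resolution of a $\Z$-free module over a free group.

The map $\partial$ of Section \ref{SecElem} is the composition of $\Z\otimes_FP_1\to\Z\otimes_FP_0$ with a map into $\Z^\cV$.
The latter sends $e_\ell$ to $\ell-\kappa$ for a letter $\ell$.
It sends $e_\void$ to $-\kappa$ in case (N), and to $(|S|/m)(\kappa^+-\kappa)-\kappa$ in case (C).
It is injective, so $\cH_1=H_1(F;\Lambda)$.
\end{proof}

\section{Stages}\label{SecStage}

From now until the proof of Theorem \ref{Main}, let $A$ be a stably finite classifiable $C^*$-algebra which is not exceptional.
Let $N$ be the torsion subgroup of $K_0(A)$, and put $H=K_0(A)/N$ and $G=K_1(A)$.
Let $\cC$ be the cone of densely defined lower semicontinuous traces on $A$.
It has a compact base, which is a metrizable Choquet simplex.
Let $\Aff$ be the space of continuous linear functions on $\cC$, and $\rho\colon H\to\Aff$ the pairing.
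An element of $\Aff$ is strictly positive if it is positive on $\cC\setminus\{0\}$.

If $A$ is unital, let $u\in H$ be the class of the unit.
Put $H_0=H\cap\Q u$ and $\nu_n=\rho(u)$ for all $n$.
If $A$ is non-unital, put $u=0$ and $H_0=0$, and choose $\nu_n\in\Aff$ such that $\nu_1$ and all $\nu_{n+1}-\nu_n$ are strictly positive and $\sup_n\nu_n(\tau)=\|\tau\|$.
The three cases are the following.
\begin{itemize}
\item[(N)] $A$ is non-unital.
\item[(C)] $A$ is unital and $H_0=\Z\,u/m$ for some $m\geq1$.
\item[(D)] $A$ is unital and $H_0$ is not cyclic.
\end{itemize}

\begin{definition}
A \emph{stage} of level $n$ consists of the following data.
\benu
\item A finitely generated subgroup $H_n\subset H$ containing $u$, and a homomorphism $s_n\colon H_n\to K_0(A)$ lifting the inclusion.
We put $L=\Hom(H_n,\Z)$ and $L^0=\{z\in L\mid z(u)=0\}$.
\item A tree $S$, an alphabet for $(S,L^0,n)$ and a full set of cells.
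\item A \emph{class} $[\ell]\in L$ for each letter, with $[\ell]-[\kappa]=\overline{q(\ell)}$, subject to these conditions.
In case (N), $\overline{q(\void)}=-[\kappa]$.
In cases (C) and (D), $[\kappa](u)=|S|$.
In case (D), $H_n\cap H_0=\Z\,u/|S|$.
In case (C), $H_n\supset H_0$, and we are given $\eta\in L$ with
$$\eta(u)=m,\qquad\overline{q(\void)}=(|S|/m)\eta-[\kappa];$$
we then put $[\kappa^+]=[\kappa]+\eta$.
\item A standard complex $W$ for subgroups $N_n\subset N$ and $G_n\subset G$, and a bundle of trees over $W$ whose fibres are partitioned, in a locally constant way, into subtrees isomorphic to $S$.
The fibre over $w_0$ is a frame with the blank configuration.
\item Strictly positive \emph{weights} $w(\ell)\in\Aff$ for the letters, such that
$$|S|\sum_\ell w(\ell)=\nu_n,\qquad\sum_\ell[\ell](h)\,w(\ell)=\rho(h)\quad(h\in H_n).$$
\eenu
\end{definition}

A stage defines an elementary system.
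We denote its $C^*$-algebra by $B_n$, and define a linear map from the self-adjoint part of $B_n$ to $\Aff$ by
$$\alpha_n(x)=\sum_\ell\Tr_\ell(x)\,w(\ell).$$
Here $\Tr_\ell$ is the trace in the representation given by the letter $\ell$.

\begin{lemma}\label{KStage}
We have $K_0(B_n)=H_n\oplus N_n$ and $K_1(B_n)=\Hom(\cH_1,\Z)\oplus G_n$.
For $\tau\in\cC$, the trace $x\mapsto\alpha_n(x)(\tau)$ has norm $\nu_n(\tau)$, and it takes the value $\rho(h)(\tau)$ on $(h,a)\in K_0(B_n)$.
\end{lemma}

\begin{proof}
We show that the classes induce an isomorphism $\cH_0\to L$; the rest then follows from Lemma \ref{KElem} and (v).
By Lemma \ref{Resolution}, the cells other than $c(\void)$ reduce the span of the elements $\ell-\kappa$ to $\Z\otimes_F\Lambda=L^0$.
In case (D) this gives $\cH_0=L^0\oplus\Z\kappa\cong L$.
In the other cases $c(\void)$ eliminates the generator $\kappa$.
We obtain $\cH_0=L^0=L$ in case (N), and $\cH_0=L^0\oplus\Z(\kappa^+-\kappa)\cong L^0\oplus\Z\eta=L$ in case (C).
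\end{proof}

Let $\theta_n\colon K_0(B_n)\to K_0(A)$ be the injection $(h,a)\mapsto s_n(h)+a$.

\begin{lemma}\label{Start}
There is a stage of level $1$.
If $A$ is unital, it can be chosen so that $\theta_1([1])=[1_A]$.
\end{lemma}

\begin{proof}
Take $L^0=0$, and let $\kappa$ be the only letter, with weight $\nu_1/|S|$.
In case (N), let $S$ and $W$ be points and $H_1=0$.
In case (D), let $S$ and $W$ be points, $H_1=\Z u$ and $s_1(u)=[1_A]$.

In case (C), let $S$ be one block, $H_1=H_0$ and $\eta=[\kappa]$.
Write $[1_A]=mx+a$ with $x$ a lift of $u/m$ and $a\in N$, and put $s_1(u/m)=x$.
After changing $x$, we may assume that $a=\sum_ia_i$, where $a_i$ is $p_i$-primary and $p_i$ divides $m$.
If $m$ is prime we may take $a=0$, because $A$ is not exceptional.
So we may assume that $p_i\leq m-1$ for all $i$.

Apply Proposition \ref{Coverings} to a point and the elements $a_i$, and let $W$ be the resulting complex.
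The fibre of our bundle over $w$ consists of a top block and one child for each pair $(z,i)$, where $z\in Z$ lies over $w$.
In this child, $p_i$ of the non-root vertices are indexed by the fibre of $Z_i$ over $z$.
The reduced class of the vector bundle spanned by the vertices is $\sum_ia_i$.
Hence $[1]=(u,a)$ in $K_0(B_1)$.
\end{proof}

\section{The inductive step}\label{SecStep}

In this section we prove the following proposition.

\begin{proposition}\label{Step}
Suppose that we are given a stage of level $n$, finite sets $\cF\subset(B_n)_{sa}$ and $\cA\subset\Aff$, finite subsets of $H$, $N$ and $G$, and $\e>0$.
Then there is a stage of level $n+1$ whose groups $H_{n+1}$, $N_{n+1}$, $G_{n+1}$ contain the previous ones and the given finite subsets.
There are also a morphism inducing an embedding $B_n\subset B_{n+1}$, which is unital if $A$ is, and a positive linear map $\beta\colon\Aff\to B_{n+1}$.
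They satisfy the following conditions, in which $\pi$ is any irreducible representation of $B_{n+1}$.
\benu
\item On $K_0$ the embedding is compatible with $\theta_n$ and $\theta_{n+1}$.
On $K_1$ it is $(f,g)\mapsto(0,g)$.
\item $\|\pi(x)\|\geq\|x\|/2$ for $x\in\cF$.
\item $|\Tr\pi(x-\beta\alpha_n(x))|\leq\e\Tr\pi(\beta(\nu_1))$ for $x\in\cF$.
Moreover $\Tr\pi(\beta(\nu_1))\geq c\dim\pi$ for a constant $c>0$ independent of $\pi$.
\item $|\alpha_{n+1}\beta(a)-a|\leq\e\nu_1$ for $a\in\cA$.
The element $\beta(\nu_{n+1})$ is a contraction which is mapped to $\nu_{n+1}$ by $\alpha_{n+1}$.
\item The restriction of $\pi$ to $B_n$ contains at least $n$ copies of the old blank.
If $\pi$ comes from a cell or from the bundle, it contains at least $2n(1+\dim W')$ copies of the restriction of the new blank, where $W'$ is the new base complex.
\eenu
\end{proposition}

We write unprimed symbols for the given stage and primed symbols for the new one.
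Let $\Delta=\{\tau\in\cC\mid\nu_{n+1}(\tau)=1\}$; we regard elements of $\Aff$ as functions on this simplex.

Choose $h_1,\dots,h_r\in H$ which lift a basis of a subgroup of $H/H_0$ containing the images of $H_n$ and of the given finite subset of $H$.
Choose also finitely many points in the interiors of the cells and in $W$, called \emph{exhibits}.
We require at least one exhibit in each cell and one in $W$.
We also require that each $x\in\cF$ has norm at least $\|x\|/2$ at some exhibit or at some letter.
This is possible, since $\kappa^+$ occurs at an end of a cell.

Three further parameters will be chosen in this order: a small $\delta>0$, a much smaller $\delta'>0$, and a large integer $k$.
Constants in the $O$-notation do not depend on them.

\subsection*{The new tree}

For each exhibit take a copy of the corresponding frame.
Give it the second end of the cell as its configuration, or the blank configuration if the exhibit lies in $W$.
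Attach these frames at the root of a top position.
Then add further children of the top, called \emph{leaves}, until there are $k$ positions in all.
The resulting frame is $S'$, so $|S'|=k|S|$.

A \emph{filling} is a configuration on $S'$ with a blank top and the above configurations on the exhibit frames.
Its leaves carry letters or, in case (N), voids.
Every filling is normal.

Let $H_{n+1}$ be generated by $h_1,\dots,h_r$, together with $u/m$ in case (C) and $u/|S'|$ in case (D).
In case (D) we take $k$ to be a product of two large integers, such that $u/|S'|\in H$ and such that $H_{n+1}$ contains $H_n$ and the given finite set.
This is possible because $H_0$ is not cyclic.
The group $L'^0$ has the basis $e_1,\dots,e_r$ dual to $h_1,\dots,h_r$.
The image $L'^0|$ of the restriction map $L'^0\to L^0$ has finite index and does not depend on $k$.

A vertex of $S'$ is a vertex $v$ of some position $y$.
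Sending it to $g(y)v$ defines a surjection $F'\to F$.
Together with restriction, this gives a map $\phi\colon\Lambda'\to\Lambda$ which is linear over $F'\to F$.
Since all leaves have the word $o$, the elements $\phi(b)$ for $b\in\cB'$ lie in a finite set independent of $k$.

We call $z\in L'$ \emph{admissible} if $z(u)=|S'|$; in case (N) every $z$ is admissible.
We fix an admissible $z_0$ and an element $Q_0\in\Lambda$ with
\begin{equation}\label{Ref}
\overline{Q_0}=z_0|_{H_n}-k[\kappa].
\end{equation}
In case (D) they are arbitrary.
In case (N) we take $z_0=0$ and $Q_0=\sum_yg(y)q(\void)$, where $y$ runs over the positions of $S'$.
In case (C), choose $\eta'\in L'$ with $\eta'(u)=m$ and $\lambda^*\in\Lambda$ with $\overline{\lambda^*}=\eta'|_{H_n}-\eta$, both independently of $k$.
We take
$$z_0=(|S'|/m)\eta',\qquad Q_0=\sum_yg(y)q(\void)+\sum_vg(v)\lambda^*.$$
Here $v$ runs over the roots of the blocks of $S'$, and $g(v)$ is the image of $v$ in $F$.
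In each case \eqref{Ref} holds.

\subsection*{The new letters}

\begin{lemma}\label{Fill}
Let $\delta$ be small and $k$ large.
Let $\tau\in\Delta$, and let $z$ be admissible with $\big|z(h_j)/|S'|-\rho(h_j)(\tau)\big|\leq2\delta$ for all $j$.
Then there are a filling $f$ and $\lambda_f\in\Lambda'$ such that
$$\overline{\lambda_f}=z-z_0,\qquad Q(f)=Q_0+\phi(\lambda_f),$$
and each letter $\ell$ occurs $|S'|\,w(\ell)(\tau)+O(\delta k)$ times in $f$.
\end{lemma}

\begin{proof}
The numbers $|S|w(\ell)(\tau)$ are bounded below by a positive constant, and their sum is $\nu_n(\tau)\leq1$, with equality in the unital cases.
Fill the leaves with letters in these proportions, up to rounding, and in case (N) with voids in the remaining proportion.
Call the result $f_0$.
The sum of the classes of its letters is $|S'|\rho(\cdot)(\tau)+O(1)$, which is $z|_{H_n}+O(\delta k)$.
By \eqref{Ref}, the augmentation of $Q(f_0)-Q_0$ is $(z-z_0)|_{H_n}+O(\delta k)$.

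The set $\{\phi(\lambda)\mid\bar\lambda=z-z_0\}$ is the coset of $1\otimes(z-z_0)|_{H_n}$ modulo $(I/I^n)\otimes L'^0|$.
This subgroup does not depend on $k$ and has finite index in the kernel of the augmentation.
Hence we can choose $\lambda_f$ with the required augmentation such that $Q_0+\phi(\lambda_f)-Q(f_0)=O(\delta k)$.
Replacing a blank leaf by $t_b$ adds $b$ to the charge.
There are enough blank leaves to correct the error in this way.
\end{proof}

By a theorem of Lazar and Lindenstrauss \cite{LL}, there are finitely many points $\tau_i\in\Delta$ and non-negative functions $g_i\in\Aff$ with $\sum_ig_i=1$ on $\Delta$ such that
\begin{equation}\label{PU}
\Big|a-\sum_ia(\tau_i)g_i\Big|<\delta'\qquad\text{for }a\in\cA\cup\{\rho(h_1),\dots,\rho(h_r)\}.
\end{equation}
After a small perturbation the $g_i$ are strictly positive.
Let $z_i$ be admissible with $|z_i(h_j)-|S'|\rho(h_j)(\tau_i)|\leq1$ for all $j$, and let $K$ be the integer part of $\delta|S'|$.

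Each new letter $f$ comes with a class $[f]$, a point $\tau_f\in\Delta$ and a filling, which we also denote by $f$.
\begin{itemize}
\item For each $i$ there are $2r+1$ letters $f_{i,0}$ and $f_{i,\pm j}$, with classes $z_i$ and $z_i\pm Ke_j$ and with $\tau_f=\tau_i$.
Their fillings are given by Lemma \ref{Fill}.
\item The blank $\kappa'$ has the class $z_1$ and the point $\tau_1$.
Its filling is also given by Lemma \ref{Fill}.
\item For $b\in\pm\cB'$, the token $t_b'$ has the class $z_1+\bar b$ and the point $\tau_1$.
Its filling is obtained from $\kappa'$ by replacing $O(1)$ blank leaves by tokens, so as to add $\phi(o^{-1}b)$ to the charge.
\end{itemize}
We define $q'(f)=\lambda_f-\lambda_{\kappa'}$ for the letters in the first two items, $q'(t'_b)=o^{-1}b$, and $q'(\void)=-\lambda_{\kappa'}$.
These data satisfy condition (iii) in the definition of a stage.
For every new letter we have
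\begin{equation}\label{Charge}
Q(f)-Q(\kappa')=\phi(q'(f)).
\end{equation}
By \eqref{Ref}, the sum of the classes of the letters in the filling $f$ is $[f]|_{H_n}$.

In case (C), let $\kappa^*$ be a filling obtained from $\kappa'$ by adding $O(1)$ tokens of total value $\lambda^*$.
We mark the tree $\kappa'^+$ by the filling $\kappa^*$ on its copy of $S'$, except that the top position and the extra block together form $\kappa^+$.
The sum of the classes in this marking is $[\kappa'^+]|_{H_n}$.

\begin{lemma}\label{Weights}
For $\delta'$ small and $k$ large there are weights $w'$ for the new letters such that
$|S'|\sum_fa(\tau_f)w'(f)=a+O(\delta')$ on $\Delta$ for $a\in\cA$.
\end{lemma}

\begin{proof}
We define the functions $|S'|w'(f)$ on $\Delta$, whose sum must be $1$.
To begin with, give each of the $2r+1$ letters with index $i$ the function $(1-\delta')g_i/(2r+1)$.
Divide the constant $\delta'$ equally among the blank and the tokens.
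By \eqref{PU} the estimate in the statement holds, and the error
$$d_j=\rho(h_j)-\sum_f[f](h_j)w'(f)$$
satisfies $|d_j|\leq C\delta'$ for a constant $C$.
Since $\Delta$ is a Choquet simplex, $\Aff$ has the Riesz decomposition property.
So we can write $d_j=\sum_id_{ij}$ with $|d_{ij}|\leq C\delta'g_i$.
Add $d_{ij}/2K$ to $w'(f_{i,j})$ and subtract it from $w'(f_{i,-j})$.
This removes the errors, and changes neither the sum of the weights nor the sum in the statement.
The weights stay strictly positive if $\delta'$ is small compared with $\delta/(2r+1)$.
The equation for $h=u$ follows from the equation for the sum of the weights.
\end{proof}

\subsection*{The new cells}

A configuration $\gamma$ of the new stage expands to a configuration $\hat\gamma$ of the old stage on the same tree.
We replace each letter by its filling, and each void position by $k$ void positions.
In case (C) a designated position is given the filling $\kappa^*$, and its top becomes the old designated position.
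This agrees with our marking of $\kappa'^+$.
By \eqref{Charge} and the choice of $Q_0$, two new configurations on the same frame satisfy
\begin{equation}\label{Expand}
Q(\hat\gamma_0)-Q(\hat\gamma_1)=\phi\big(Q(\gamma_0)-Q(\gamma_1)\big).
\end{equation}

\begin{lemma}\label{Cells}
There is a full set of new cells such that, for each of them, the expansions of the two ends are joined by a sequence of old moves.
\end{lemma}

\begin{proof}
Start with any full set of new cells.
The expansions of the two ends of a cell are normal, and they have the same charge by \eqref{Expand}.
By Lemma \ref{Flex} they are joined by moves once some old blank positions have been attached.
Instead of each of these, attach a new blank position, and use its top in the role of the old one.
Its other positions take no part in the moves.
Definition \ref{DefCells} allows this enlargement.
\end{proof}

We mark each new cell by the path of markings defined by its sequence of moves.

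\begin{lemma}\label{Junk}
The resulting chain map induces the zero map $\cH_1'\to\cH_1$.
\end{lemma}

\begin{proof}
Send a new cell to $\sum\pm g(y)c\in P_1$.
Here the sum is over its moves, $c$ is the cell used, $y$ is the top of the subframe, and the sign is the direction.
Send $e_f$ to $\langle f\rangle-\langle\kappa'\rangle$ for a letter $f$.
Send $e_\void$ to $\sum_yg(y)e_\void-\langle\kappa'\rangle$, to which in case (C) we add $\sum_vg(v)(\langle\kappa^*\rangle-\langle\kappa'\rangle)$.
This is a map between the resolutions of Lemma \ref{Resolution} which is linear over $F'\to F$ and covers $\phi$.
So the map in question is the natural map $H_1(F';\Lambda')\to H_1(F;\Lambda)$.

It factors through $H_1(F;(\Z[F]/I^{n+1})\otimes L^0)$.
For every $j$ we have $H_1(F;\Z[F]/I^j)=I^j/I^{j+1}$, and the map $I^{n+1}/I^{n+2}\to I^n/I^{n+1}$ is zero.
\end{proof}

\subsection*{The new bundle}

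Choose a lift $s_{n+1}\colon H_{n+1}\to K_0(A)$ of the inclusion, which in case (C) agrees with $s_n$ on $H_0$.
The difference $d=s_n-s_{n+1}|_{H_n}$ lies in $L\otimes N$, and in case (C) it lies in $L^0\otimes N$.
Let $J$ be the index of the image of $L'$ in $L$.
It equals $[L^0:L'^0|]$ in cases (N) and (C), and $k$ times this number in case (D).
If a prime $p$ does not divide $J$, we can remove the $p$-primary part of $d$ by changing $s_{n+1}$ (by an element of $L'^0\otimes N$ in case (C)).
The classes of the letters span a subgroup containing $L^0$, and they span $L$ in cases (N) and (D).
So we may assume that
$$s_n(h)-s_{n+1}(h)=\sum_i[\ell_i](h)\,a_i\qquad(h\in H_n),$$
where the $\ell_i$ are old letters, $a_i\in N$ is $p_i$-primary, and $p_i$ divides $J$.
Each old letter occupies a fixed positive proportion of the leaves of $\kappa'$.
By the choice of $k$, at least $p_i$ leaves of $\kappa'$ therefore carry $\ell_i$.

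Choose a finite group $N_{n+1}$ containing $N_n$, the $a_i$ and the given finite subset of $N$, and choose $G_{n+1}$ similarly.
Proposition \ref{Coverings} gives $W'$, $Z$, $\xi$ and $Z_i$.
The fibre of the new bundle over $w\in W'$, together with its marking, is defined as follows.
Take a top position with the filling $\kappa'$.
For each $z\in Z$ over $w$, attach the following trees at its root.
\begin{itemize}
\item The fibre of the old bundle over $\xi(z)$, with its own marking.
We complete each of its old positions to a copy of $S'$ by attaching at its root the rest of the filling $\kappa'$.
\item For each $i$, a position with the filling $\kappa'$, in which $p_i$ leaves carrying $\ell_i$ are indexed by the fibre of $Z_i$ over $z$.
\end{itemize}
Over the base point this is a frame all of whose positions have the filling $\kappa'$, as required.

\subsection*{Completion of the construction}

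We have defined a new stage and a continuous family of markings of its orbits.
We make three modifications.

First, we attach further blank positions to each new cell and to each fibre of the new bundle.
We call them \emph{inert}; they always keep the marking of $\kappa'$.
We take more than $2n(1+\dim W')$ of them, and so many that they make up all but a proportion $\delta$ of the tree.

Second, in every filling we slide the marking of each exhibit frame along a path, from its given configuration to the exhibit itself.
We do the same in all positions of the new bundle and in all inert positions.
In the other positions of a new cell, we slide back at the start of the path, perform the moves, and slide forward again at the end.

Third, in one new cell we add a blank position whose exhibit frames make an excursion and return the same way.
The excursions cover all old cells and all of $W$.
The markings then define a surjection, and hence a morphism.

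The second and third modifications change the induced homomorphism $B_n\to B_{n+1}$ only by a homotopy.

\begin{proof}[Proof of Proposition \ref{Step}]
In the unital cases no vertex is mapped to $\infty$, so the embedding is unital.
Every new orbit contains all exhibits, and a fixed positive proportion of the leaves of each filling carry any given old letter.
This gives (ii) and (v).

To prove (i) we may undo the last two modifications.
The map $B_n\to B_{n+1}^\circ$ then factors through $B_n^\circ$.
It induces the inclusion $H_n\to H_{n+1}$ on $K_0$, because the classes of the new trees restrict to the sums of the classes in their markings.
It induces zero on $K_1$ by Lemma \ref{Junk}.
Over $W'$, the reduced class of the image of $(h,a)\in K_0(B_n)$ is
$$\tr_Z\xi^*(a)+\sum_i[\ell_i](h)\tr_Z([Z_i]-p_i)=a+s_n(h)-s_{n+1}(h).$$
The constant parts contribute nothing, since $[Z]=\deg Z$.
Similarly the image of $(f,g)\in K_1(B_n)$ has the class $\tr_Z\xi^*(g)=g$ over $W'$.
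This proves (i).

For $a\in\Aff$ we define $\beta(a)\in C_0(X')$ as follows.
It equals $a(\tau_f)$ on the vertices of a letter $f$, and $a(\tau_1)$ on $\kappa'^+$ and on the bundle.
On each interval $[0,1]\times\{v\}$ of a cell it is affine, with the value $0$ at $\infty$.
Now (iv) follows from Lemma \ref{Weights} for $\delta'$ small, and from $\nu_{n+1}(\tau_f)=1$.

For a new letter $f$ and $x\in\cF$, Lemma \ref{Fill} gives
$$\Tr_f(x)=|S'|\,\alpha_n(x)(\tau_f)+O(\delta k)=\Tr_f(\beta\alpha_n(x))+O(\delta|S'|).$$
The same estimate holds for $\kappa'^+$.
In all other orbits the inert blanks make up all but a proportion $O(\delta)$.
Hence $\Tr\pi(x-\beta\alpha_n(x))=O(\delta\dim\pi)$ for every $\pi$.
For the same reason $\Tr\pi(\beta(\nu_1))\geq c\dim\pi$, where $c=\frac12\min_\Delta\nu_1$.
Taking $\delta$ small, we obtain (iii).
\end{proof}

\section{Classifiable $C^*$-algebras of topological graphs}\label{SecMain}

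We need two known theorems.
The first is the classification theorem; see \cite{GLN,EGLN,TWW,CETWW,CGSTW} for the unital case and \cite{GL,CE} for the non-unital case.

\begin{theorem}\label{Class}
Let $A$ and $B$ be stably finite classifiable $C^*$-algebras, both unital or both non-unital.
Suppose that there are isomorphisms of their $K$-groups and a linear homeomorphism of their trace cones which preserve the pairing, the norms of traces and, in the unital case, the class of the unit.
Then $A\cong B$.
\end{theorem}

The second says that slow dimension growth implies $\cZ$-stability.
It is due to Toms and Winter in the unital case \cite{To,Wi} and to Tikuisis in general \cite{Ti1,Ti2}.
We write $\Prim_j$ for the space of kernels of the $j$-dimensional irreducible representations.

\begin{theorem}\label{SDG}
Let $B$ be a simple non-elementary inductive limit of separable subhomogeneous $C^*$-algebras $B_n$ with compact spectra, along injective maps with full images.
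Suppose that for every non-zero positive $x\in\bigcup_nB_n$ we have
$$\sup_\pi\frac{\dim\Prim_{\dim\pi}(B_n)}{\rank\pi(x)}\longrightarrow0\qquad(n\to\infty),$$
where $\pi$ runs over the irreducible representations of $B_n$.
Then $B$ is $\cZ$-stable.
\end{theorem}

We apply Proposition \ref{Step} repeatedly, starting from Lemma \ref{Start}.
At step $n$ we use $\e_n=10^{-n}$ and finite sets $\cF_n$ and $\cA_n$, and we call the resulting positive map $\beta_{n+1}$.
We take the sets to be increasing, with
$$\cF_n\supset\beta_n(\cA_{n-1})\quad(n\geq2),\qquad\cA_n\supset\alpha_n(\cF_n)\cup\{\nu_1,\nu_{n+1}\}.$$
We arrange that $\bigcup_n\cA_n$ is dense in $\Aff$, that $\bigcup_n\cF_n$ contains a dense subset of each $(B_j)_{sa}$, and that the groups $H_n$, $N_n$, $G_n$ exhaust $H$, $N$, $G$.
Let $B=\varinjlim B_n$.
References (i)--(v) below are to Proposition \ref{Step}.

\begin{lemma}\label{BClass}
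The $C^*$-algebra $B$ is stably finite and classifiable.
\end{lemma}

\begin{proof}
As a limit of separable subhomogeneous algebras, $B$ is separable, nuclear and stably finite, and it satisfies the UCT.
A non-zero representation of $B$ is non-zero on $B_n$ for all large $n$.
By (ii) it reduces the norm of a self-adjoint element by at most a factor of $2$, so it is faithful.
Hence $B$ is simple.

By (iii) the spectrum of $B_n$ is compact for $n\geq2$, and by (v) the connecting maps are full.
Let $x\in B_j$ be non-zero and positive.
By (ii) it is non-zero at the blank of $B_n$ for all large $n$.
By (v) its rank tends to infinity uniformly over the irreducible representations of $B_n$, so $B$ is not elementary.
The representations given by $\cV$ are finite in number and of smaller dimension than all the others.
The others form spaces of dimension at most $\max(1,\dim W)$.
So (v) also gives the hypothesis of Theorem \ref{SDG}.
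\end{proof}

\begin{lemma}\label{Traces}
There is a linear homeomorphism $\Theta$ from the trace cone of $B$ onto $\cC$.
It preserves norms, and $\omega(x)=\rho(h)(\Theta(\omega))$ for $x=(h,a)\in K_0(B_n)$.
\end{lemma}

\begin{proof}
Every trace on $B_n$ is an integral of the traces $\Tr\pi$.
By the second part of (iii), for $n\geq2$ its norm is bounded by a constant multiple of its value at $\beta_n(\nu_1)$.
The same is true for $(\beta_n(\nu_1)-c/2)_+$, which lies in the Pedersen ideal.
Hence the trace cone of $B$ is the inverse limit of the cones of bounded traces on the $B_n$.

For a trace $\omega$ on $B$, the positive functional $\omega\circ\beta_n$ on $\Aff$ is evaluation at a point $\tau_n\in\cC$.
Integrating (iii) gives
\begin{equation}\label{Tr1}
|\omega(x)-\alpha_n(x)(\tau_{n+1})|\leq\e_n\nu_1(\tau_{n+1})\qquad(x\in\cF_n).
\end{equation}
Taking $x=\beta_n(a)$ and using (iv), we get
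\begin{equation}\label{Tr2}
|a(\tau_n)-a(\tau_{n+1})|\leq(\e_n+\e_{n-1})\nu_1(\tau_{n+1})\qquad(a\in\cA_{n-1}).
\end{equation}
For $a=\nu_1$ this shows that the numbers $\nu_1(\tau_n)$ are comparable, uniformly in $n$ and $\omega$.
So $\tau_n$ converges to a point $\Theta(\omega)\in\cC$, and $\Theta$ is continuous and linear.
By \eqref{Tr1} and \eqref{Tr2} we have $\omega(x)=\lim_n\alpha_n(x)(\Theta(\omega))$ for $x\in\bigcup_n\cF_n$.
Hence $\Theta$ is injective.

For $\tau\in\cC$, let $\omega_n$ be the trace $x\mapsto\alpha_n(x)(\tau)$ on $B_n$.
Applying (iii) to $\omega_{n+1}$ and using (iv), we obtain
\begin{equation}\label{Tr3}
|\omega_{n+1}(x)-\omega_n(x)|\leq3\e_n\nu_1(\tau)\qquad(x\in\cF_n).
\end{equation}
Since $\beta_j(\nu_1)\in\cF_j$, the $\omega_n$ are uniformly bounded on each $B_j$.
They therefore converge to a trace $\omega$ on $B$, and (iv) gives $\Theta(\omega)=\tau$.
Thus $\Theta$ is a continuous linear bijection between cones with compact bases, and so it is a homeomorphism.

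By Lemma \ref{KStage} and (i), all $\omega_n$ with $n\geq j$ take the value $\rho(h)(\tau)$ on $(h,a)\in K_0(B_j)$.
Hence so does $\omega$.
Finally, $\|\omega\|\leq\sup_n\|\omega_n\|=\|\tau\|$.
Applying \eqref{Tr3} to the contraction $\beta_j(\nu_j)$ gives $\|\omega\|\geq\nu_j(\tau)-4\e_j\nu_1(\tau)$ for all $j\geq2$.
So $\|\omega\|=\|\tau\|$.
\end{proof}

\begin{theorem}\label{Main}
Let $A$ be a classifiable $C^*$-algebra which is not exceptional.
Then $A$ is isomorphic to the $C^*$-algebra of a second countable topological graph.
If $A$ is stably finite, then $A\cong\cO(X,\sigma)$ for a system $(X,\sigma)$ without periodic points.
\end{theorem}

\begin{proof}
A classifiable $C^*$-algebra is either purely infinite or stably finite.
The purely infinite case is Katsura's theorem \cite{Ka5}.
In the stably finite case, let $B$ be as above.
By Lemma \ref{Limit} it has the form $\cO(X,\sigma)$, and by Lemma \ref{BClass} it is classifiable.
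By (i), the maps $\theta_n$ induce an isomorphism $K_0(B)\to K_0(A)$, and $K_1(B)=G$.
Lemma \ref{Traces} identifies the traces, their norms and the pairing.

If $A$ is unital, then so is $B$, and the classes of the units correspond by Lemma \ref{Start}.
If $A$ is non-unital, then so is $B$.
Indeed, a unit of $B$ would lie in some $B_n$.
For $\tau\neq0$ and the corresponding trace $\omega$, this would give
$$\|\tau\|=\omega(1)=\omega_n(1)\leq\nu_n(\tau)<\|\tau\|.$$
Theorem \ref{Class} now gives $A\cong B$.
\end{proof}

\begin{corollary}\label{Cor}
Let $A$ be a classifiable $C^*$-algebra.
If $A$ is non-unital or $K_0(A)$ is torsion-free, then $A$ is the $C^*$-algebra of a topological graph.
For every $n\geq2$, the algebra $M_n(A)$ is the $C^*$-algebra of a topological graph.
\end{corollary}

\begin{proof}
None of these algebras is exceptional.
For the last one, note that the class of the unit of $M_n(A)$ is $n[1_A]$.
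Condition (i) in the definition forces $n=p$, and then condition (ii) fails.
\end{proof}

\section{An obstruction}\label{SecObs}

Let $(X,\sigma)$ be a system with $X$ compact, and let $A=\cO(X,\sigma)$.
Let $\cT$ be the Toeplitz algebra of $E_\sigma$, with its representation $t$ of $E_\sigma$.
Let $\psi\colon C_0(U)\to\cT$ be the left action on $E_\sigma$ followed by the induced representation of the compact operators.
We recall some facts from \cite[Sections 4 and 8]{Ka3}.
The map $\psi_0(f)=f-\psi(f)$ is a homomorphism from $C_0(U)$ into the kernel $J$ of $\cT\to A$, and its image is orthogonal to that of $\psi$.
Both $\psi_0\colon C_0(U)\to J$ and $C(X)\to\cT$ induce isomorphisms in $K$-theory.
This yields the exact sequence
\begin{equation}\label{Six}
K^0(U)\xrightarrow{\ 1-\sigma_*\ }K^0(X)\longrightarrow K_0(A)\xrightarrow{\ \partial\ }K^1(U),
\end{equation}
where $\sigma_*$ sums over the fibres of $\sigma$.

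The following lemma adapts the computations of Exel and Pimsner for crossed products \cite{Ex,Pi1}.

\begin{lemma}\label{Range}
Let $\tau$ be a tracial state on $A$.
If $x\in K_0(A)$ and $\partial x$ is a torsion element, then $\tau(x)\in\tau(C(X,\Z))$.
\end{lemma}

\begin{proof}
We regard $\tau$ as a trace on $\cT$ and put $\Gamma=\tau(K_0(\cT))=\tau(C(X,\Z))$.
Let $\Delta_\tau$ be the de la Harpe--Skandalis determinant \cite{HaS}.
It is a homomorphism to $\R/\Gamma$, defined on the unitaries over $\cT$ with trivial $K_1$-class, and it vanishes on commutators.
Write $x$ as a difference of classes of projections, and lift these projections to self-adjoint matrices $h_1,h_2$ over $\cT$.
The unitary $w=e^{2\pi ih_1}e^{-2\pi ih_2}$ represents $\partial x\in K_1(J)$, and $\Delta_\tau(w)=\tau(x)$.

Represent $\partial x$ also by a unitary matrix function $v$ on $U$ which equals $1$ outside a compact set $K$.
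The group $[U^+,\mathbb T]$ is torsion-free, so we may assume that $\det v=1$.
We extend $\psi$ and $\psi_0$ to unitizations and matrices.
The unitaries $w$ and $\psi_0(v)=v\psi(v)^*$ are stably homotopic through unitaries equal to $1$ modulo $J$.
Since $\tau$ vanishes on $J$, they have the same determinant.

Choose non-negative $\xi_1,\dots,\xi_j\in C_c(U)$, each supported in a set on which $\sigma$ is injective, such that $f=\sum\xi_i^2$ is at most $1$ and equals $1$ on $K$.
The row $R=(t(\xi_1),\dots,t(\xi_j))$ satisfies $RR^*=\psi(f)$.
So $v'=1+R^*\psi(v-1)R$ is a unitary matrix over $C(X)$.
A unitary dilation of $R$ conjugates it stably to $\psi(v)$.
Moreover
$$\det v'(y)=\prod_{\sigma(y')=y}\det v(y')=1\qquad(y\in X).$$
Thus $\psi_0(v)$ is stably the product of $vv'^*$ and a commutator.
The unitary $vv'^*$ has trivial class in $K_1(\cT)=K^1(X)$, and its pointwise determinant is $1$.
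Along a path from $1$ to $vv'^*$ over $C(X)$, the winding number of the pointwise determinant is a function in $C(X,\Z)$.
Hence $\Delta_\tau(vv'^*)=0$, and so $\tau(x)\in\Gamma$.
\end{proof}

\begin{theorem}\label{Obstruction}
Let $p$ be a prime.
Let $A$ be a simple separable unital $C^*$-algebra with a tracial state, such that $K_0(A)=\Z\oplus\Z/p$ and $[1_A]=(p,1)$.
Then $A$ is not isomorphic to the $C^*$-algebra of any topological graph.
\end{theorem}

Classifiable algebras of this kind exist, with any countable $K_1$-group and any metrizable Choquet simplex of traces, by Elliott's range theorem \cite{El}.

\begin{proof}
Suppose that $A=\cO(X,\sigma)$.
Then $X$ is compact.
A tracial state $\tau$ is faithful, and $\tau(K_0(A))=\frac1p\Z$.
The class $[1_A]$ generates a subgroup of finite index in $K_0(A)$, and $\partial[1_A]=0$.
By Lemma \ref{Range} we have $\tau(C(X,\Z))=\frac1p\Z$.
Hence $X$ has finitely many components $X_1,\dots,X_j$.
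Their traces are $k_i/p$, where the $k_i$ are positive integers with sum $p$ and greatest common divisor $1$.

If $X_i\subset U$, then $\sigma$ maps $X_i$ onto a component $X_{i'}$ as a covering, say of degree $d$.
By \eqref{Six} we have $k_i=dk_{i'}$.
In this case draw an arrow from $i$ to $i'$.
The group $C(X,\Z)/(1-\sigma_*)C_c(U,\Z)$ is a quotient of the cokernel of $1-\sigma_*$ in \eqref{Six}, so its rank is at most one.
On the other hand, restricting $\tau$ to the connected components of our directed graph gives linearly independent homomorphisms from this group to $\R$.
So the graph is connected.

At most one arrow leaves each vertex.
Hence there is a vertex, say $1$, which can be reached from all the others.
Then $k_1$ divides every $k_i$, so $k_1=1$.
For $i\neq1$, a power of $\sigma$ makes $X_i$ a covering of $X_1$ of degree $k_i\leq p-1$.
By \eqref{Six}, the class of $1_{X_i}$ in $K_0(A)$ is the image of the class $[X_i]\in K^0(X_1)$ of this covering.

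The element $[X_i]-k_i$ is pulled back from an odd-dimensional finite skeleton of $B\Sigma_{k_i}$.
The reduced even cohomology of such a skeleton is annihilated by $k_i!$.
So $[X_i]-k_i$ has finite order prime to $p$, and its image in $\Z\oplus\Z/p$ is zero.
It follows that
$$[1_A]=\sum_ik_i[1_{X_1}]=p\,[1_{X_1}].$$
This is impossible, because $(p,1)$ is not divisible by $p$.
\end{proof}

\end{document}
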